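\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem,xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{convention}[definition]{Convention}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\muALCIO}{\mu\mathcal{ALCIO}}
\newcommand{\EXP}{\textsc{ExpTime}\xspace}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Frec}{F_{\mathrm{rec}}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Node}{\mathsf{Node}}
\newcommand{\Edge}{\mathsf{Edge}}
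\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\End}{\mathsf{End}}

\title{Non-expansive Fuzzy $\muALCIO$ and the Limits of Fuzzy Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reasoning over general TBoxes is undecidable in most fuzzy description logics that can do arithmetic on truth degrees. Non-expansive fuzzy $\ALC$ escapes this by adding only constant shifts to the Zadeh connectives. We determine how far one can go once recursive definitions are admitted. First, satisfiability remains \EXP-complete when non-expansive fuzzy $\ALC$ is extended with transitive roles, inverses, nominals, and nested least and greatest fixpoints. Second, the degree to which a knowledge base is satisfiable can be computed to any precision in exponential time, even if the TBox uses the full \L{}ukasiewicz base and recursion passes through contractions such as discounting. Third, non-expansiveness is necessary: recursion through any monotone continuous connective that lacks it makes this degree impossible to approximate. For rational piecewise linear connectives we obtain a complete dichotomy between exponential time and inapproximability.
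\end{abstract}

\section{Introduction}

Fuzzy description logics (DLs; see~\cite{LS08} for a survey) interpret concepts and roles in the unit interval, so that a person can be tall, or can trust another, to a degree. What can be computed about such a logic depends above all on its propositional base. The Zadeh base, consisting of minimum, maximum and $1-x$, is cheap but cannot do arithmetic on degrees. The \L{}ukasiewicz base can, and it becomes undecidable as soon as general TBoxes are admitted~\cite{CS13}. Many other bases share this fate~\cite{BDP15}.

Gebhart, Schr\"oder and Wild~\cite{GSW25} have found a base in between. Their \emph{non-expansive fuzzy $\ALC$} adds shifts by rational constants to the Zadeh base, and its reasoning problems over general TBoxes are \EXP-complete. They leave the treatment of transitive roles, inverses and nominals open. Their motivating use of shifts, dampened inheritance along roles, also raises a broader question. An inherited property is defined by recursion, and one may just as well want to dampen it by a discount factor, or to aggregate it by an average or a t-norm. For which connectives can one reason about such definitions?

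We study this question for the fuzzy version of $\muALCIO$, the DL with inverses, nominals and nested fixpoints. We also allow transitive roles and role inclusions. There are three main results.
\begin{enumerate}[wide]
\item \emph{Exact reasoning.} Over the base of~\cite{GSW25}, satisfiability of knowledge bases is \EXP-complete, with constants in binary (Theorems~\ref{thm:exact} and~\ref{thm:hard}). In fact, it translates in polynomial time into two-valued $\muALCIO$. This settles the cases left open in~\cite{GSW25} and adds full recursion.

\item \emph{Reasoning to any precision.} The \emph{defect} of a knowledge base is the infimum of the tolerances with which its axioms can be satisfied. We compute it up to $2^{-m}$ in time exponential in a polynomial in~$m$ and the input size (Theorem~\ref{thm:approx}). Here the TBox may use any efficiently computable Lipschitz connectives, and recursion may pass through contractive ones. In particular, the undecidability of \L{}ukasiewicz fuzzy $\ALC$ amounts to the impossibility of testing a computable real number for zero.

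\item \emph{The limit.} Recursion through \emph{any} monotone continuous connective that is not non-expansive makes the defect impossible to approximate, even without a TBox (Theorem~\ref{thm:expansive}). This covers every continuous t-norm except the minimum. For rational piecewise linear connectives the classification is complete: the defect is computable iff every linear piece of every connective used in recursion is a contraction or a shifted variable (Theorem~\ref{thm:dichotomy}).
\end{enumerate}

The obstacle to the upper bounds is that binary constants generate exponentially many truth degrees. The usual translation into two-valued logic has one name for each concept and each degree, and so gives only a doubly exponential bound. We instead store degrees in binary. The difficulty then moves to certifying that the stored degrees are the intended fixpoints. We show that it suffices to follow the evaluation of a concept only while no slack arises, which needs a single two-valued name per concept.

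Three supporting lemmas and the normal form are proved in the appendix.

\paragraph{Further related work}
Non-expansive fuzzy logics have since been generalized coalgebraically~\cite{GSWco} and shown to have uniform interpolation~\cite{GSW26}. Both results concern fixpoint-free logics. Expressive DLs over the Zadeh base are treated in~\cite{SSPTH07}. Translations by cuts go back to~\cite{Straccia04} for DLs and to~\cite{BG04} for many-valued $\mu$-calculi; their size grows with the number of degrees. Quantitative $\mu$-calculi with discounting~\cite{AHM03}, with scaling~\cite{FGK10}, and with \L{}ukasiewicz connectives~\cite{MS17} have been studied mainly for model checking, and our threshold game is a variant of the games in~\cite{FGK10}. That slack can be gained only finitely often is a familiar argument from energy parity games~\cite{CD12}. For linear time, discounting is known to be decidable at strict thresholds and to become undecidable together with averages~\cite{ABK16}. Asking for a degree up to a given precision follows continuous logic~\cite{BYP10} and $\delta$-decidability~\cite{GAC12}. Our lower bounds use Post's correspondence problem, as in~\cite{CS13,BDP15}, and the theorem of Condon and Lipton on probabilistic automata~\cite{CL89}.

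\section{Non-Expansive Fuzzy $\muALCIO$}

We define the logic relative to a stock of additional connectives. With no additional connectives, it extends the logic of~\cite{GSW25} by fixpoints, nominals and role constructs only.

\begin{convention}
Constants are rationals in $[0,1]$, written in binary. We put $u\oplus c=\min(1,u+c)$ and $u\ominus c=\max(0,u-c)$, and let $\bowtie$ range over $<,\le,>,\ge$. By $\|\cdot\|$ we denote the supremum norm on tuples and on functions. For $M\ge1$, we put $G_M=\{0,\frac1M,\dots,1\}$.
\end{convention}

\begin{definition}
\begin{enumerate}[wide]
\item A \emph{connective} is a continuous map $f\colon[0,1]^k\to[0,1]$. It is \emph{$\lambda$-Lipschitz} if $|f(u)-f(v)|\le\lambda\|u-v\|$ for all $u,v$. It is \emph{non-expansive} if this holds for $\lambda=1$, and \emph{contractive} if it holds for some $\lambda<1$.
\item A \emph{base} consists of a finite set~$F$ of connectives and a subset $\Frec\subseteq F$ of monotone connectives, which may be used in recursion. The base is fixed and not part of the input.
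\item A base is \emph{effective} if every $f\in F$ is Lipschitz, takes rational values at rational points, and is computable at these points in polynomial time.
\end{enumerate}
\end{definition}

\begin{definition}
\begin{enumerate}[wide]
\item We use \emph{atomic concepts}~$p$, \emph{defined names}~$X$, \emph{individual names}~$o$ (at least one), and \emph{role names}. A \emph{role}~$R$ is a role name or its inverse. \emph{Concepts} are given by
\begin{align*}
C,D::={}&p\mid X\mid\{o\}\mid c\mid\neg C\mid C\sqcap D\mid C\sqcup D\mid C\oplus c\mid C\ominus c\mid\exists R.C\mid\forall R.C\\
&\mid f(C_1,\dots,C_k)\mid\exists_fR.C ,
\end{align*}
where $f\in F$. In $\exists_fR.C$, the connective~$f$ must be binary and monotone with $f(0,\cdot)=0$.

\item An \emph{interpretation}~$\I$ has a non-empty domain~$\Delta$, maps $p^\I\colon\Delta\to[0,1]$ and $R^\I\colon\Delta\times\Delta\to[0,1]$, and elements $o^\I\in\Delta$. Inverse roles denote converse relations. The nominal $\{o\}$ has value~$1$ at~$o^\I$ and~$0$ elsewhere. Given values for the defined names, the operators $\neg,\sqcap,\sqcup,\oplus c,\ominus c,f$ act pointwise, the first three as $1-u$, $\min$ and $\max$, and
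\begin{gather*}
(\exists R.C)^\I(x)=\sup_y\min(R^\I(x,y),C^\I(y)),\qquad
(\forall R.C)^\I(x)=\inf_y\max(1-R^\I(x,y),C^\I(y)),\\
(\exists_fR.C)^\I(x)=\sup_yf(R^\I(x,y),C^\I(y)).
\end{gather*}
Suprema and infima need not be attained. We call~$\I$ \emph{$M$-valued} if all atomic concepts and roles take values in~$G_M$.

\item A \emph{terminology}~$\E$ is a list of equations $X_1=_{\eta_1}C_1,\dots,X_n=_{\eta_n}C_n$, with $\eta_i\in\{\mu,\nu\}$ and one equation for each defined name in use. In the~$C_i$, no defined name may occur under~$\neg$, under~$\exists_f$, or under a connective in $F\setminus\Frec$.

\item The \emph{solution} of~$\E$ in~$\I$ is defined by recursion on~$n$. For $z\in[0,1]^\Delta$, let $S(z)$ be the solution of the last $n-1$ equations when $X_1$ has value~$z$, and let $h(z)$ be the value of~$C_1$ under $z,S(z)$. Then $h$ is monotone. We let $X_1^\I$ be its least fixpoint if $\eta_1=\mu$ and its greatest fixpoint otherwise. The other names get the values $S(X_1^\I)$.
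\end{enumerate}
\end{definition}

\begin{definition}
\begin{enumerate}[wide]
\item A \emph{knowledge base}~$\K$ consists of a terminology, a \emph{TBox} of general concept inclusions (GCIs) $C\sqsubseteq D$, an \emph{ABox} of assertions $C(o)\bowtie c$, and an \emph{RBox} of role inclusions $R\sqsubseteq S$ and transitivity axioms. Role names used with~$\exists_f$ must not occur in the RBox.

\item An interpretation satisfies $R\sqsubseteq S$ if $R^\I\le S^\I$, and transitivity of~$R$ if $\min(R^\I(x,y),R^\I(y,z))\le R^\I(x,z)$ throughout. It is a \emph{model} of~$\K$ if it satisfies the RBox, $C^\I\le D^\I$ for every GCI, and $C^\I(o^\I)\bowtie c$ for every assertion. If a model exists, $\K$ is \emph{satisfiable}.

\item An \emph{$\epsilon$-model} satisfies the RBox, $C^\I\le D^\I+\epsilon$ for every GCI, $C^\I(o^\I)\ge c-\epsilon$ for every assertion with $>$ or~$\ge$, and $C^\I(o^\I)\le c+\epsilon$ for every assertion with $<$ or~$\le$. The \emph{defect} of~$\K$ is
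\[\dft(\K)=\inf\{\epsilon\ge0\mid\K\text{ has an $\epsilon$-model}\}\in[0,1].\]
\end{enumerate}
\end{definition}

\begin{remark}
Fixpoint concepts $\mu X.C$ and $\nu X.C$ in negation normal form become terminologies when their fixpoint subconcepts are named. A role assertion $R(o,o')\bowtie c$ is expressed by $(\exists R.\{o'\})(o)\bowtie c$. An assertion is entailed iff adding the opposite assertion destroys satisfiability. The best satisfiability degree of a concept~$C$ is $1$ minus the defect of the assertion $C(o)\ge1$. \L{}ukasiewicz fuzzy $\ALC$ is contained in the logic over $F=\{\otimes\}$ and $\Frec=\emptyset$, where $u\otimes v=\max(0,u+v-1)$; its quantifiers are $\exists_\otimes$ and the dual of~$\exists_\otimes$.
\end{remark}

\begin{example}\label{ex}
\begin{enumerate}[wide]
\item Let $f(u,v)=0.3u+0.6v$, and consider
\begin{gather*}
\mathsf{Influence}=_\mu\mathsf{Merit}\sqcup\exists\,\mathsf{CitedBy}.(\mathsf{Influence}\ominus0.1),\qquad
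\mathsf{Wealth}=_\mu f(\mathsf{Income},\exists\,\mathsf{hasParent}.\mathsf{Wealth}),\\
\mathsf{Wealth}\otimes\mathsf{Influence}\sqsubseteq\mathsf{Power}.
\end{gather*}
The first equation needs no additional connectives. The second can produce infinitely many degrees even from two-valued data, and the GCI uses a \L{}ukasiewicz connective. Theorem~\ref{thm:approx} covers this base. If $0.6$ is replaced by~$0.7$, then Theorem~\ref{thm:average} shows that no algorithm approximates defects over the resulting base.

\item Take $X=_\mu\neg A\sqcup\exists R.X$, the GCI $A\sqsubseteq\forall R.A$, and the assertions $A(o)\ge1$ and $X(o)\ge1$. In a model, $A$ would equal~$1$ along all paths of positive degree from~$o$, giving $X(o)=0$. So there is no model. But a path along which~$A$ falls in steps of~$\epsilon$ is an $\epsilon$-model, so the defect is~$0$. Exact reasoning thus needs an argument of its own.
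\end{enumerate}
\end{example}

\section{Tight Games for TBoxes}

We begin by moving all additional connectives out of the recursion.

\begin{definition}
\begin{enumerate}[wide]
\item A terminology is \emph{flat} if each right-hand side is a \emph{leaf} $p$, $\{o\}$ or~$c$, or has one of the forms $Y\sqcap Y'$, $Y\sqcup Y'$, $Y\oplus c$, $Y\ominus c$, $\exists R.Y$, $\forall R.Y$ with defined names $Y,Y'$.
\item A \emph{link} has the form $A\doteq D$, where $A$ is atomic and $D$ is $\neg Y$, $f(Y_1,\dots,Y_k)$ or $\exists_fR.Y$. It holds \emph{up to~$\delta$} in~$\J$ if $\|A^\J-D^\J\|\le\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nf}
Fix an effective base in which all members of\/ $\Frec$ are contractive. From~$\K$ one can compute in polynomial time a flat terminology~$\E'$, a set~$\Lambda$ of links, a name~$X_C$ of~$\E'$ for each concept~$C$ in the TBox or ABox, and an integer~$L\ge1$ in binary, with the following properties.
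\begin{enumerate}[wide]
\item Every~$\I$ satisfying the RBox expands, by interpreting fresh atomic concepts, to some~$\J$ in which $\Lambda$ holds exactly and $X_C^\J=C^\I$ for all~$C$.
\item If $\Lambda$ holds up to $\delta\ge0$ in~$\J$, then some~$\I$ with the same domain and named individuals satisfies the RBox and has $\|X_C^\J-C^\I\|\le L\delta$ for all~$C$.
\end{enumerate}
Here $X_C^\J$ is computed from~$\E'$, and $C^\I$ from the terminology of~$\K$. If $F=\emptyset$, all links are negations.
\end{lemma}

Flat terminologies have a game semantics. We use the standard facts that parity games on arbitrary graphs are positionally determined, and that the solution of a two-valued fixpoint system is the winning region of its evaluation game~\cite{EJ91,Zielonka98}.

\begin{definition}
The \emph{threshold game} of a flat terminology in~$\I$ is played by Verifier and Falsifier on positions $(x,X,t)$ with $x\in\Delta$ and $t\in\mathbb R$. Verifier wins at once if $t\le0$, and loses at once if $t>1$. Otherwise, the right-hand side for~$X$ determines the move.
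\begin{itemize}[wide]
\item At a leaf~$b$, Verifier wins iff $b^\I(x)\ge t$.
\item At $Y\sqcup Y'$, Verifier chooses $(x,Y,t)$ or $(x,Y',t)$. At $Y\sqcap Y'$, Falsifier does.
\item At $Y\oplus c$, play moves to $(x,Y,t-c)$, and at $Y\ominus c$ to $(x,Y,t+c)$.
\item At $\exists R.Y$, Verifier moves to some $(y,Y,t)$ with $R^\I(x,y)\ge t$.
\item At $\forall R.Y$, Falsifier moves to some $(y,Y,t)$ with $1-R^\I(x,y)<t$.
\end{itemize}
A player who cannot move loses. Verifier wins an infinite play iff, among the names visited infinitely often, the one defined first has type~$\nu$.
\end{definition}

\begin{lemma}\label{lem:game}
Verifier wins $(x,X,t)$ if $t<X^\I(x)$, and Falsifier wins if $t>X^\I(x)$. If $\I$ is $M$-valued and all constants lie in~$G_M$, then $X^\I(x)\in G_M$, and Verifier also wins for $t=X^\I(x)$.
\end{lemma}

Next we show that over the empty base, finitely many degrees suffice. As in~\cite{GSW25}, we round to a grid and its midpoints. Rounding commutes with an unattained supremum only if it is continuous there, so we have to choose its breakpoints generically.

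\begin{lemma}\label{lem:finite}
Let $F=\emptyset$, let $N$ be a common denominator of the constants in~$\K$, and take $\E',\Lambda$ from Lemma~\ref{lem:nf}. Then $\K$ is satisfiable iff some $2N$-valued interpretation satisfies
\begin{equation}\label{eq:flat}
\Lambda\text{ exactly},\qquad X_C\le X_D\text{ for each GCI }C\sqsubseteq D,\qquad X_C(o)\bowtie c\text{ for each assertion }C(o)\bowtie c.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nf}, $\K$ is satisfiable iff some interpretation~$\I$ satisfies~\eqref{eq:flat}. We make such an~$\I$ first countable and then $2N$-valued.

Fix positional winning strategies for both players in the threshold game. Take a countable subset of the domain that contains the named individuals and is closed under the moves these strategies make at rational thresholds. In the restriction of~$\I$ to this subset, each player can still follow the chosen strategy, and the opponent has no new moves. So the winners at rational thresholds are unchanged. By Lemma~\ref{lem:game}, the values of all names are unchanged too, and \eqref{eq:flat} still holds.

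So let $\I$ be countable. Choose $\theta\in(0,\frac1{2N})$ such that
\begin{itemize}[wide]
\item the set $\Theta=\pm\theta+\frac1N\mathbb Z$ contains no value of an atomic concept, role or defined name, and
\item every value $X_C^\I(o^\I)$ tested in~\eqref{eq:flat} lies in $\frac1N\mathbb Z$ or has distance more than~$\theta$ from it.
\end{itemize}
The second condition holds for all small~$\theta$, and the first excludes only countably many. Each component of $\mathbb R\setminus\Theta$ contains exactly one multiple of~$\frac1{2N}$. Let $r$ map the component to this point. Then $r$ is monotone and $r(1-u)=1-r(u)$.

Obtain $\J$ by applying~$r$ to the atomic concepts and roles of~$\I$. The set~$\Theta$ is closed under shifts by the constants of~$\K$ and under $t\mapsto1-t$. Hence the threshold games of~$\I$ and~$\J$ are identical on positions with $t\in\Theta$. Neither $X^\I(x)$ nor $X^\J(x)\in G_{2N}$ lies in~$\Theta$. By Lemma~\ref{lem:game}, both values therefore lie in the same component, so $X^\J=r\circ X^\I$. It follows that $\J$ satisfies the links and the inequalities $X_C\le X_D$. By the second condition on~$\theta$, it also satisfies the assertions.
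\end{proof}

Even for $M$-valued interpretations, the threshold game has exponentially many positions per individual. The following game has only one per individual and name.

\begin{definition}
Let $\I$ be $M$-valued, and let all constants of the flat terminology lie in~$G_M$. A \emph{labelling}~$\ell$ assigns a value $\ell_X(x)\in G_M$ to each name~$X$ and each~$x$. Its \emph{tight game} has positions $(x,X)$, at which the players act as at $(x,X,\ell_X(x))$ in the threshold game. After a move to $(y,Y,u)$,
\begin{itemize}[wide]
\item Verifier wins at once if $u<\ell_Y(y)$;
\item she loses at once if $u>\ell_Y(y)$;
\item play continues at $(y,Y)$ if $u=\ell_Y(y)$.
\end{itemize}
Infinite plays are judged as before.
\end{definition}

\begin{theorem}\label{thm:tight}
\begin{enumerate}[wide]
\item If $\ell_X=X^\I$ for all~$X$, then Verifier wins the tight game from every position.
\item If Verifier wins the tight game from every position, then $\ell_X\le X^\I$ for all~$X$.
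\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}[wide]
\item By Lemma~\ref{lem:game}, Verifier wins the threshold game from $(x,X,\ell_X(x))$. Her winning strategy never reaches a position $(y,Y,u)$ with $u>Y^\I(y)=\ell_Y(y)$. So the same strategy wins the tight game.

\item Let $\sigma$ be a positional strategy that wins the tight game from all positions. We show that Verifier wins the threshold game from $(x,X,\ell_X(x))$; then Lemma~\ref{lem:game} gives the claim. At a position $(y,Y,t)$, she makes the choice that~$\sigma$ makes at $(y,Y)$. Call $k=\ell_Y(y)-t$ the \emph{slack}. It is initially~$0$.

Suppose $k\ge0$ and $t>0$, so that $0<t\le\ell_Y(y)\le1$. If the equation for~$Y$ is a leaf~$b$, then $b^\I(y)\ge\ell_Y(y)\ge t$ because $\sigma$ wins, and Verifier has won. Otherwise, her move in the tight game is legal at the lower threshold~$t$, and each legal move of Falsifier at~$t$ is legal in the tight game. Suppose the move leads to $(z,Z,u)$ in the tight game. Then it leads to $(z,Z,u-k)$ in the threshold game, with new slack $k+\ell_Z(z)-u$. Since $\sigma$ wins, $u\le\ell_Z(z)$.

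Thus the slack never falls, so Verifier loses no finite play. Moreover, the slack grows by at least~$\frac1M$ at every move that would end the tight game. In an infinite play all thresholds are positive, so the slack stays below~$1$, and there are only finitely many such moves. The rest of the play is an infinite play of the tight game that follows~$\sigma$, and Verifier wins it.\qedhere
\end{enumerate}
\end{proof}

We now express tight games in two-valued logic. We do so in a form that also serves the next section.

\begin{definition}
A \emph{discrete specification} consists of a number~$M$ in binary, a flat terminology with constants in~$G_M$, and a Boolean circuit~$\Phi$. The circuit reads the \emph{profile} of an individual~$x$, that is, the binary codes of the values at~$x$ of all atomic concepts, nominals and defined names. It also reads the truth values of finitely many \emph{tests}
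\[\exists y.\ \Psi(\text{profile of }x,\ \text{profile of }y,\ R(x,y)),\]
where $\Psi$ is a circuit that is monotone in its last argument and false when that argument is~$0$. A \emph{model} is an $M$-valued interpretation in which $\Phi$ holds at every individual.
\end{definition}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\toprule
Right-hand side for $X$ & Two-valued concept $D_X$\\
\midrule
leaf $b$ & $[\ell_X\le b]$\\
$Y\sqcup Y'$ & $\langle\ell_X,\ell_Y,Z_Y\rangle\sqcup\langle\ell_X,\ell_{Y'},Z_{Y'}\rangle$\\
$Y\sqcap Y'$ & $\langle\ell_X,\ell_Y,Z_Y\rangle\sqcap\langle\ell_X,\ell_{Y'},Z_{Y'}\rangle$\\
$Y\oplus c$ & $\langle\ell_X-c,\ell_Y,Z_Y\rangle$\\
$Y\ominus c$ & $\langle\ell_X+c,\ell_Y,Z_Y\rangle$\\
$\exists R.Y$ & $\exists\,\src^-.\big([d_R\ge\ell^{\mathsf s}_X]\sqcap\langle\ell^{\mathsf s}_X,\ell^{\mathsf t}_Y,\exists\,\tgt.Z_Y\rangle\big)$\\
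$\forall R.Y$ & $\forall\,\src^-.\big([1-d_R\ge\ell^{\mathsf s}_X]\sqcup\langle\ell^{\mathsf s}_X,\ell^{\mathsf t}_Y,\forall\,\tgt.Z_Y\rangle\big)$\\
\bottomrule
\end{tabular}
\caption{The tight game in two-valued logic, where $\langle u,l,C\rangle=[u<l]\sqcup([u=l]\sqcap C)$. For inverse roles, exchange $\src$ with $\tgt$ and $\mathsf s$ with~$\mathsf t$.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:discrete}
Whether a discrete specification has a model reduces in polynomial time to satisfiability of two-valued $\muALCIO$ TBoxes, and is therefore in \EXP.
\end{theorem}

\begin{proof}
Two-valued satisfiability is in \EXP by the theorem of Sattler and Vardi~\cite{SV01} on the $\mu$-calculus with converse, nominals and a universal role. We construct the TBox in three steps.

Elements store members of~$G_M$ in binary, using one concept name per bit. A $\Node$ stores a profile, whose entry for a defined name~$X$ we call~$\ell_X$. An $\Edge$ stores a degree~$d_R$ for every role name~$R$, and two profiles marked $\mathsf s$ and~$\mathsf t$. If a circuit decides a condition~$\varphi$ on the stored numbers, we define a concept name~$[\varphi]$ for it, with one axiom per gate.

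\begin{enumerate}[wide]
\item \emph{Structure.} We require that named individuals are nodes and that the stored values of nominals are correct. Two roles $\src$ and $\tgt$ lead from edges to nodes, and every edge has a successor along each. The profiles $\mathsf s$ and~$\mathsf t$ of an edge agree, bit by bit, with the profiles of all its $\src$-successors and all its $\tgt$-successors, respectively.

A model of these axioms determines a labelling~$\ell$ and an $M$-valued interpretation~$\I$ on its nodes. Here $R^\I(x,y)$ is the largest $d_R(e)$ over the edges~$e$ with $\src$-successor~$x$ and $\tgt$-successor~$y$, or~$0$ if there is none. Conversely, every $M$-valued interpretation with any labelling arises in this way, using one edge per pair. A condition that is monotone and false at~$0$ holds for $R^\I(x,y)$ iff it holds for $d_R(e)$ at one of these edges. This applies to the tests, and to the conditions $R^\I(x,y)\ge t$ and $1-R^\I(x,y)<t$ for $0<t\le1$.

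\item \emph{The constraint.} We require~$\Phi$ at every node, reading a test as $\exists\,\src^-.[\Psi]$, or as $\exists\,\tgt^-.[\Psi]$ with the profiles exchanged for an inverse role.

\item \emph{Correctness of the labels.} Append to the terminology its dual, which has a name~$\bar X$ for each~$X$. The dual exchanges $\mu$ with~$\nu$, $\sqcap$ with~$\sqcup$, $\oplus$ with~$\ominus$ and $\exists$ with~$\forall$, and treats $1-b$ as a leaf in place of~$b$. Its solution is $\bar X^\I=1-X^\I$. Put $\ell_{\bar X}=1-\ell_X$. By Theorem~\ref{thm:tight}, we have $\ell_X=X^\I$ for all~$X$ iff Verifier wins the tight game of the extended terminology from every position.

By step~1, her winning region is the solution of the two-valued equations
\[Z_X=_\eta[\ell_X=0]\sqcup D_X,\]
with $D_X$ from Table~\ref{tab} and with the order and types of the extended terminology. Write these equations as $Z_i=_{\eta_i}B_i$ for $i=1,\dots,n$. It remains to say, with a fixpoint concept of polynomial size, that all~$Z_i$ hold at all nodes. Take fresh roles~$h_i$, obtain $B_i'$ from~$B_i$ by replacing each~$Z_j$ with $\forall h_j.Z_j$, and put
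\[W=\eta_1Z_1.\cdots\eta_nZ_n.\ \textstyle\bigsqcap_{i}\forall h_i^-.B_i'.\]
We add the axioms $\Node\sqsubseteq\exists h_i.\top\sqcap\forall h_i.W$ for all~$i$.

Suppose these axioms hold. In the evaluation game for~$W$, consider the plays in which Falsifier, after each step along some~$h_j$, chooses conjunct~$j$ and steps back to the node he came from. These are the plays of the evaluation game for the equations, with the same sequence of unfolded variables. So all~$Z_i$ hold at all nodes. Conversely, suppose that all~$Z_i$ hold at all nodes. Give each node its own fresh $h_i$-successor for each~$i$. Then every other choice of Falsifier loses at once, and the axioms hold.
\end{enumerate}
The TBox has polynomial size, and it is satisfiable iff the specification has a model.
\end{proof}

\begin{theorem}\label{thm:exact}
For $F=\emptyset$, satisfiability of knowledge bases reduces in polynomial time to two-valued $\muALCIO$, and is in \EXP.
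\end{theorem}

\begin{proof}
The number~$N$ in Lemma~\ref{lem:finite} can be chosen with polynomially many bits, and \eqref{eq:flat} is then a discrete specification with $M=2N$. Apply Theorem~\ref{thm:discrete}.
\end{proof}

Hardness of the exact problem is stated in~\cite{GSW25}. We record it with a gap.

\begin{theorem}\label{thm:hard}
It is \EXP-hard to distinguish satisfiable knowledge bases from those with defect at least~$\frac12$, already for $F=\emptyset$ and without fixpoints.
\end{theorem}

\begin{proof}
Deciding whether a two-valued $\ALC$ concept~$C$ is satisfiable under an axiom $\top\sqsubseteq D$ is \EXP-hard~\cite{Schild94}. Take $C,D$ in negation normal form, and let $\K$ consist of $1\sqsubseteq D$ and $C(o)\ge1$. A two-valued model yields a model of~$\K$. Given an $\epsilon$-model with $\epsilon<\frac12$, declare atomic concepts and roles true where they exceed~$\frac12$. By induction, every concept in negation normal form is then true where it exceeds~$\frac12$, so we obtain a two-valued model.
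\end{proof}

\section{Approximation over Lipschitz Bases}

With additional connectives, exact satisfiability is undecidable in general. The same translation nevertheless computes the defect.

\begin{theorem}\label{thm:approx}
Fix an effective base in which all members of\/ $\Frec$ are contractive. Given $\K$ and~$m$, one can compute $\dft(\K)$ up to~$2^{-m}$ in time $2^{\mathrm{poly}(|\K|+m)}$.
\end{theorem}

\begin{proof}
Take $\E',\Lambda,L$ from Lemma~\ref{lem:nf}, and let $\kappa\ge1$ be an integer Lipschitz constant for all of~$F$. Choose a common multiple~$M$ of the denominators in~$\E'$, with polynomially many bits, such that $\delta=(\kappa+1)/M$ satisfies $(2L+1)\delta\le2^{-m}$.

For rational~$\epsilon$, let $S_\epsilon$ require that the links hold up to~$\delta$, and that the GCIs and assertions, with $X_C$ in place of~$C$, hold with tolerance $\epsilon+\delta$. This is a discrete specification of polynomial size. Indeed, since the base is effective, all pointwise conditions are decided by polynomial-size circuits. A link $A\doteq\exists_fR.Y$ holds up to~$\delta$ at~$x$ iff
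\begin{itemize}[wide]
\item no~$y$ has $f(R(x,y),Y(y))>A(x)+\delta$, and
\item $A(x)\le\delta$, or some~$y$ has $f(R(x,y),Y(y))\ge A(x)-\delta>0$.
\end{itemize}
Both quantified conditions are tests, because $f$ is monotone and $f(0,\cdot)=0$.

Suppose that $\K$ has an $\epsilon$-model. Expand it by Lemma~\ref{lem:nf}(1), and round all atomic concepts and roles to~$G_M$. By Lemma~\ref{l:nonexp}, each name of~$\E'$ changes by at most~$1/M$. So the links hold up to~$\delta$, and the other axioms lose at most $2/M\le\delta$. Thus $S_\epsilon$ has a model. Conversely, by Lemma~\ref{lem:nf}(2), a model of~$S_\epsilon$ yields an $(\epsilon+\delta+2L\delta)$-model of~$\K$.

Using Theorem~\ref{thm:discrete} and binary search, find the least multiple $\epsilon\in[0,1]$ of~$2^{-m}$ for which $S_\epsilon$ has a model. Then $|\dft(\K)-\epsilon|\le2^{-m}$.
\end{proof}

\begin{remark}
If the terminology is empty and all assertions are non-strict, then all axioms are closed conditions of continuous first-order logic. By the compactness theorem of that logic (see~\cite{BYP10}), $\K$ is then satisfiable iff $\dft(\K)=0$. So the undecidability of \L{}ukasiewicz fuzzy $\ALC$ is confined to one critical tolerance. For every rational $\epsilon\ne\dft(\K)$, running Theorem~\ref{thm:approx} with increasing~$m$ decides whether an $\epsilon$-model exists.
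\end{remark}

\begin{remark}
The theorem extends to the probabilistic modalities of van Breugel and Worrell~\cite{BW05}. Let a probabilistic role~$S$ assign a discrete distribution $S(x,\cdot)$ to each~$x$. Add the operator $C\mapsto\lambda\sum_yS(x,y)C(y)$ for a fixed rational $\lambda\in(0,1]$, and admit it in recursion if $\lambda<1$. It is $\lambda$-Lipschitz, so the proof of Lemma~\ref{lem:nf} turns it into links, and $\E'$ does not mention~$S$.

After rounding, the expected values at~$x$ of the $n$ names of~$\E'$ are a convex combination of their values at $n+1$ individuals, by Carath\'eodory's theorem. Store these values at~$x$ in fresh atomic concepts, along with the weights, rounded to~$G_M$ so that they still sum to~$1$. The circuit checks the links against the stored data, with $\delta$ enlarged by $(n+1)/M$. Tests along a fresh role check that each stored vector occurs at some individual. Conversely, witnesses for these tests and the stored weights define~$S$.
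\end{remark}

\section{Limits of Recursion}

Theorem~\ref{thm:approx} admits any Lipschitz connective in the TBox but is restrictive about recursion. We now show that this is unavoidable. All knowledge bases in this section have an empty TBox and RBox, one role, and only least fixpoints.

For a finite alphabet~$\Sigma$, take atomic concepts $\End$ and~$L_\sigma$ for $\sigma\in\Sigma$, and the equation
\[P=_\mu\End\sqcup\textstyle\bigsqcup_\sigma(L_\sigma\sqcap\exists R.P).\]
A \emph{path} for a word $\sigma_1\cdots\sigma_n$ is a sequence $x_0,\dots,x_n$ of individuals. Its \emph{strength} is the minimum of $\End(x_n)$ and of all $L_{\sigma_k}(x_{k-1})$ and $R(x_{k-1},x_k)$. Fixpoint iteration shows that $P(x)$ is the supremum of the strengths of the paths from~$x$. The \emph{path model} of a word consists of distinct individuals $o=x_0,\dots,x_n$, with the degrees just listed set to~$1$ and all other degrees of $\End,L_\sigma,R$ set to~$0$.

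\begin{theorem}\label{thm:expansive}
Suppose that some $f\in\Frec$ is not non-expansive. Then there is a rational $w>0$ such that no algorithm distinguishes satisfiable knowledge bases from those with defect at least~$w$.
\end{theorem}

No assumption is made on~$f$ beyond monotonicity and continuity. In particular, the theorem applies to every continuous t-norm other than the minimum. Indeed, a non-expansive t-norm satisfies $u\otimes u\ge1\otimes1-(1-u)=u$, and so is the minimum.

\begin{proof}
Call a unary function \emph{definable} if it is built from its argument and constants by $\sqcap$, $\sqcup$, shifts and~$f$. Definable functions are monotone and continuous.

\begin{enumerate}[wide]
\item \emph{A steep step.} Choose $u,v$ with $|f(u)-f(v)|>\|u-v\|=\eta$. By monotonicity, their componentwise minimum~$z$ satisfies $f(z\oplus\eta)-f(z)>\eta$. By continuity we may take~$z$ rational. So the definable function $g(t)=f(t\oplus z_1,\dots,t\oplus z_k)$ satisfies $g(\eta)-g(0)=\rho\eta$ with $\rho>1$.

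Fix a rational $s\in(1,\rho)$. Cover $[0,\eta]$ by $\lceil\eta/\delta\rceil$ consecutive intervals of rational length~$\delta$. Across one of them, say $[t_0,t_0\oplus\delta]$, the function~$g$ rises by at least $\rho\eta\delta/(\eta+\delta)$. This exceeds $s\delta$ for all~$\delta$ below some $\delta_0>0$. For such~$\delta$, pick a rational~$c$ with $g(t_0)\le c\le g(t_0\oplus\delta)-s\delta$. The definable function
\[e_\delta(t)=(g(t\oplus t_0)\ominus c)\sqcap s\delta\]
has $e_\delta(0)=0$ and $e_\delta(t)=s\delta$ for $t\ge\delta$.

Now choose~$j$ with $s^j\ge3$ and a positive rational $w\le\frac14$ with $2w<\delta_0$, and put $\delta=2w/s^j$. The composite $e=e_{s^{j-1}\delta}\circ\dots\circ e_{s\delta}\circ e_\delta$ has $e(0)=0$ and $e(t)=2w$ for $t\ge\delta$.

\item \emph{Coding words.} Put $a=\frac12-w$ and $b=\frac12+w$. For $d\in\{0,1,2\}$, define
\[H_d(t)=e(t\ominus(a+d\delta))\oplus a .\]
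The function~$H_d$ equals~$a$ up to $a+d\delta$, and equals~$b$ from $a+(d+1)\delta\le b$ on. So it fixes $a$ and~$b$, and for each~$t$, at most one~$d$ has $H_d(t)\in(a,b)$. For a word $\gamma=d_1\cdots d_n$, put $H_\gamma=H_{d_1}\circ\dots\circ H_{d_n}$. We claim that for $\gamma,\gamma'\in\{0,1\}^*$ and $\pi\in[0,1]$,
\begin{equation}\label{eq:code}
H_{2\gamma}(\pi)\in(a,b)\ \text{ and }\ H_{2\gamma'}(\pi)\in(a,b)\quad\text{imply}\quad\gamma=\gamma'.
\end{equation}
Indeed, all intermediate results must lie in $(a,b)$, so the two words agree letter by letter from the right. As both begin with their only~$2$, they are equal. Moreover, by the intermediate value theorem, every~$\gamma$ has some~$\pi$ with $H_{2\gamma}(\pi)=\frac12$.

\item \emph{The reduction.} An instance of Post's correspondence problem consists of two morphisms $\alpha,\beta\colon\Sigma^*\to\{0,1\}^*$, which we may assume non-erasing. It asks for a non-empty word on which they agree. Take the equation for~$P$ and, for $\gamma\in\{\alpha,\beta\}$, the equations
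\begin{align*}
X_\gamma&=_\mu(\neg\End\sqcup p)\sqcap\textstyle\bigsqcap_\sigma\big(\neg L_\sigma\sqcup H_{\gamma(\sigma)}(\forall R.X_\gamma)\big),\\
Y_\gamma&=_\mu(\End\sqcap p)\sqcup\textstyle\bigsqcup_\sigma\big(L_\sigma\sqcap H_{\gamma(\sigma)}(\exists R.Y_\gamma)\big).
\end{align*}
The assertions are
\[\big(\textstyle\bigsqcup_\sigma(L_\sigma\sqcap\exists R.P)\big)(o)\ge1,\qquad H_2(X_\gamma)(o)\ge\tfrac12,\qquad H_2(Y_\gamma)(o)\le\tfrac12 .\]

Let $u$ be a solution of the instance. In its path model, give~$p$ a value~$\pi$ with $H_{2\alpha(u)}(\pi)=\frac12$. Then $X_\gamma(o)=Y_\gamma(o)=H_{\gamma(u)}(\pi)$, so all assertions hold.

Conversely, take an $\epsilon$-model with $\epsilon<w$. The first assertion gives a path $o=x_0,\dots,x_n$ of strength above~$\frac34$ for a non-empty word~$u$. Put $\pi=p(x_n)$. The degrees along the path exceed~$b$, and their complements are below~$a$. Each~$H_d$ takes values in $[a,b]$ and is constant below~$a$ and above~$b$. Hence induction backwards along the path gives $X_\gamma(o)\le H_{\gamma(u)}(\pi)\le Y_\gamma(o)$. The other assertions now yield
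\[a<\tfrac12-\epsilon\le H_{2\gamma(u)}(\pi)\le\tfrac12+\epsilon<b\qquad\text{for }\gamma\in\{\alpha,\beta\}.\]
By~\eqref{eq:code}, $\alpha(u)=\beta(u)$.\qedhere
\end{enumerate}
\end{proof}

Non-expansiveness alone is not sufficient, because averages simulate probabilistic automata. We use the following theorem of Condon and Lipton (\cite{CL89}; see also~\cite{MHC03}): given a probabilistic finite automaton with rational probabilities, no algorithm distinguishes the case that some word is accepted with probability at least~$\frac23$ from the case that all words are accepted with probability at most~$\frac13$.

\begin{theorem}\label{thm:average}
Suppose that some $f\in\Frec$ agrees on a non-empty open set with a rational affine function whose linear coefficients sum to~$1$ and are non-zero in at least two places. Then there is a rational $w>0$ such that no algorithm distinguishes $\dft(\K)\le w/3$ from $\dft(\K)\ge2w/3$.
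\end{theorem}

\begin{proof}
Say the first coefficient is $\beta\in(0,1)$. Choose a rational box $z+[0,w]^k$ inside the open set, with $0<w\le\frac12$. Put $\cl(u)=(u\sqcup\frac12)\sqcap(\frac12+w)$. Apply~$f$ to $(\cl(u)\ominus\frac12)\oplus z_1$ in the first place and to $(\cl(v)\ominus\frac12)\oplus z_i$ in each other place~$i$. Then subtract $f(z)$ and add~$\frac12$. This defines
\[\operatorname{mix}(u,v)=\beta\cl(u)+(1-\beta)\cl(v).\]

Take an automaton with initial state~$q_0$ and transition probabilities $\Pr_\sigma(q,q')$. Put $c_q=\frac12+w$ if $q$ is accepting and $c_q=\frac12$ otherwise. We use the equation for~$P$ and
\[X_q=_\mu(\neg\End\sqcup c_q)\sqcap\textstyle\bigsqcap_\sigma(\neg L_\sigma\sqcup Y_{q,\sigma}),\]
where $Y_{q,\sigma}$ is defined as follows.

By von Neumann's method for obtaining fair bits, followed by rejection sampling, there is a finite Markov chain that tosses a coin of bias~$\beta$ in each transient state, is absorbed almost surely, and ends in~$q'$ with probability $\Pr_\sigma(q,q')$. We may assume that its start state is transient. Introduce a name for each transient state, with $Y_{q,\sigma}$ for the start state. Define each such name as the $\operatorname{mix}$ of its two successors, reading an absorbing state~$q'$ as $\forall R.X_{q'}$. At each individual, these equations form a linear system with a unique solution, so
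\[Y_{q,\sigma}=\textstyle\sum_{q'}\Pr_\sigma(q,q')\cl(\forall R.X_{q'}).\]

Consider a path of strength above~$\frac12$ from~$o$, for a word accepted with probability~$\pi$. Induction backwards along the path gives $X_{q_0}(o)\le\frac12+w\pi$, with equality in the path model. Now assert $P(o)\ge1$ and $X_{q_0}(o)\ge\frac12+w$. A word with $\pi\ge\frac23$ yields a $(w/3)$-model. An $\epsilon$-model with $\epsilon<2w/3$ yields a path of strength above~$\frac12$, and its word has $\pi>\frac13$.
\end{proof}

A connective is \emph{rational piecewise linear} if the cube is a finite union of full-dimensional polytopes on each of which it agrees with a rational affine function. These functions are its \emph{pieces}. The pieces $\sum_ia_iu_i+b$ of a monotone connective have all $a_i\ge0$. Call such a piece \emph{tame} if $\sum_ia_i<1$ or if it has the form $u_i+b$.

\begin{theorem}\label{thm:dichotomy}
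Fix an effective base in which all members of\/ $\Frec$ are rational piecewise linear.
\begin{enumerate}[wide]
\item If all their pieces are tame, then $\dft(\K)$ can be computed up to~$2^{-m}$ in time $2^{\mathrm{poly}(|\K|+m)}$, and this is \EXP-hard already for $m=3$.
\item Otherwise there is an~$m$ such that no algorithm computes $\dft(\K)$ up to~$2^{-m}$, even for knowledge bases with an empty TBox.
\end{enumerate}
\end{theorem}

\begin{proof}
A continuous piecewise linear function on the cube is a maximum of minima of its pieces~\cite{Ovchinnikov02}. For a connective, we may truncate the pieces to $[0,1]$. A truncated tame piece is a shifted variable or an effective contractive connective. In the first case, we can thus replace each occurrence of $f\in\Frec$ in the terminology by a fixed term in $\sqcap$, $\sqcup$, shifts and contractive connectives. To avoid copying the arguments, we first name them by equations appended to the terminology. Theorems~\ref{thm:approx} and~\ref{thm:hard} now apply.

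A piece that is not tame has $\sum_ia_i>1$, or has $\sum_ia_i=1$ with at least two non-zero coefficients. These cases are covered by Theorems~\ref{thm:expansive} and~\ref{thm:average}, respectively.
\end{proof}

\section{Conclusion}

The base of non-expansive fuzzy $\ALC$ supports transitive roles, inverses, nominals and nested fixpoints at the cost of two-valued reasoning. If answers are needed only to a given precision, the same complexity suffices for Lipschitz connectives in the TBox and contractions in recursion. Recursion through a continuous connective that is not non-expansive always destroys computability, and for rational piecewise linear connectives we have located the boundary exactly.

The classification remains incomplete for non-expansive connectives that are neither contractive nor rational piecewise linear. We have not treated number restrictions, discontinuous connectives such as the G\"odel and product residua, or exact thresholds in the presence of discounting.

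\appendix
\section{Appendix}

We first prove two elementary facts about nested fixpoints, and then Lemmas~\ref{lem:nf} and~\ref{lem:game}. We use that solutions depend monotonically on the right-hand sides.

\begin{lemma}\label{l:freeze}
Let a terminology have the solution $(v_1,\dots,v_n)$. Replacing the $i$-th right-hand side by the fixed function~$v_i$ does not change the solution.
\end{lemma}

\begin{proof}
We use induction on~$n$. The case $i=1$ is immediate from the definition. Let $i>1$ and, by duality, $\eta_1=\mu$. Let $S,h$ be as in the definition of the solution, and let $S',h'$ be their counterparts for the modified list. By induction, $S'(v_1)=S(v_1)$. So $v_1$ is a fixpoint of~$h'$, and the least fixpoint~$z$ of~$h'$ satisfies $z\le v_1$. By induction again, $S(z)$ solves the tail of the list with the $i$-th right-hand side replaced by $S(z)_i$. Since $S(z)_i\le v_i$, we get $S(z)\le S'(z)$. Hence $h(z)\le h'(z)=z$, and so $v_1\le z$.
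\end{proof}

\begin{lemma}\label{l:nonexp}
If the atomic concepts and roles of an interpretation are changed by at most~$\delta$, then the solution of a flat terminology changes by at most~$\delta$.
\end{lemma}

\begin{proof}
Every flat right-hand side is non-expansive in all its inputs. Apply induction to the tail of the list, treating $X_1$ as atomic. The maps $h,h'$ defining~$X_1$ in the two interpretations then satisfy $\|h(z)-h'(z')\|\le\max(\delta,\|z-z'\|)$. If $u,u'$ are their least fixpoints, then $h'(u\oplus\delta)\le u\oplus\delta$, so $u'\le u\oplus\delta$. By symmetry, $\|u-u'\|\le\delta$. Greatest fixpoints are dual. A second use of the induction hypothesis bounds the change in the other names.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
\begin{enumerate}[wide]
\item \emph{Construction.} Take a fresh name~$X_q$ for each occurrence~$q$ of a subconcept in~$\K$. If $q$ is a defined name~$X$, put $X_q=X$ instead. Replace each right-hand side~$C_i$ by $X_{C_i}\oplus0$. Then append one $\mu$-equation for each fresh name, with parents before children.

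Let $q$ apply the operator $\mathrm{op}$ to $q_1,\dots,q_k$. If $\mathrm{op}$ is allowed in flat terminologies, the equation is $X_q=\mathrm{op}(X_{q_1},\dots,X_{q_k})$. Otherwise it is $X_q=A_q$ for a fresh atomic concept~$A_q$, and we add the link $A_q\doteq\mathrm{op}(X_{q_1},\dots,X_{q_k})$. Call the resulting terminology~$\E_1$.

Fix an interpretation. Let $v_q$ be the value of~$q$ under the original terminology, and $w_q$ the value of~$X_q$ under~$\E_1$. We distinguish three classes:
\begin{itemize}[wide]
\item class~0 consists of the occurrences in the terminology that contain no defined name;
\item class~1 consists of the defined names and all other occurrences in the terminology;
\item class~2 consists of the remaining occurrences, in the TBox and ABox.
\end{itemize}
The equations of class~0 are acyclic and self-contained, and no equation of class 0 or~1 mentions class~2. So on class~1, we have $w=\mathrm{Sol}(y)$, where $\mathrm{Sol}$ solves the equations of class~1 and $y$ lists the values of the names of class~0 and of the atoms~$A_q$ of class~1.

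Suppose we keep the connectives in class~1 in place of the atoms~$A_q$, and give the names of class~0 their true values. The appended equations then merely evaluate subconcepts, so the solution is~$v$. By Lemma~\ref{l:freeze}, applied to one connective at a time, $\mathrm{Sol}$ maps the true values of its parameters to~$v$. In particular, putting $A_q=v_q$ for all~$q$ gives $w=v$ on each class in turn, and all links hold exactly.

\item \emph{Errors.} Suppose that the links hold up to~$\delta$. Let $n$ be the number of occurrences. Let $\kappa\ge1$ be a Lipschitz constant for all operators, and $\lambda<1$ one for~$\Frec$. Write $e_j$ for the largest error $\|w_q-v_q\|$ in class~$j$.

In classes 0 and~2, the error at~$q$ is at most $\delta$ plus $\kappa$ times the largest error at its children. Hence $e_0\le n\kappa^n\delta$ and $e_2\le\kappa^n(e_1+n\delta)$. A link of class~1 has a contractive connective, so $\|A_q-v_q\|\le\delta+\lambda\max(e_0,e_1)$. Lemma~\ref{l:nonexp}, applied to $\mathrm{Sol}$, gives
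\[e_1\le\max\big(e_0,\ \delta+\lambda\max(e_0,e_1)\big),\qquad\text{hence}\qquad e_1\le e_0+\frac{\delta}{1-\lambda}.\]
All errors are therefore at most $L\delta$ for a computable $L=2^{O(n)}$.

\item \emph{The RBox.} Let $\preceq$ be the least preorder on roles that contains the role inclusions and is closed under taking inverses on both sides. Call~$T$ transitive if the RBox says so of~$T$ or of its inverse. Given~$\J$, define $\hat\J$ by changing only the roles:
\[S^{\hat\J}=\max\Big(\max_{R\preceq S}R^\J,\ \max_{T\preceq S\text{ transitive}}\big(\max_{R\preceq T}R^\J\big)^+\Big),\]
where $(\cdot)^+$ is the sup-min transitive closure. Then $\hat\J$ satisfies the RBox, and $\hat\J=\J$ if $\J$ already does. The value of $\exists S.Y$ in~$\hat\J$ is the value in~$\J$ of
\[\textstyle\bigsqcup_{R\preceq S}\exists R.Y\ \sqcup\ \bigsqcup_{T\preceq S\text{ transitive}}Y_T,\qquad\text{where}\quad Y_T=_\mu\bigsqcup_{R\preceq T}\exists R.(Y\sqcup Y_T).\]
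The case of $\forall S.Y$ is dual, with a $\nu$-equation.

Make these replacements in~$\E_1$, append the new equations, and flatten as in step~1, which creates no new links. The result~$\E'$ has polynomial size. On the names of~$\E_1$, its solution in~$\J$ is the solution of~$\E_1$ in~$\hat\J$. The roles in links do not occur in the RBox, so they are the same in $\J$ and~$\hat\J$. The first claim of the lemma now follows from step~1, and the second from step~2 with $\I=\hat\J$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Thresholds outside $(0,1]$ are handled by the rules directly. Let $W_X(x)$ be the set of $t\in(0,1]$ for which Verifier wins $(x,X,t)$. The~$W_X$ solve the two-valued system with the same order and types whose right-hand sides, evaluated at~$x$ and intersected with $(0,1]$, are as follows. A leaf~$b$ gives $(0,b^\I(x)]$. The operators $\sqcap$ and~$\sqcup$ give intersection and union. The remaining cases are
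\begin{align*}
Y\oplus c&:\ (0,c]\cup(W_Y(x)+c),&\exists R.Y&:\ \textstyle\bigcup_y\big((0,R^\I(x,y)]\cap W_Y(y)\big),\\
Y\ominus c&:\ W_Y(x)-c,&\forall R.Y&:\ \textstyle\bigcap_y\big((0,1-R^\I(x,y)]\cup W_Y(y)\big).
\end{align*}
The initial segments of $(0,1]$ are closed under these operations and under arbitrary unions and intersections. So all fixpoint approximants consist of initial segments.

On initial segments, the map $D\mapsto\sup D$, with $\sup\emptyset=0$, preserves arbitrary joins and meets. It also turns each operation above into the corresponding fuzzy operation. By induction on the number of equations and transfinite induction on approximants, it maps the two-valued solution to the fuzzy solution. Thus $W_X(x)$ is an initial segment with supremum $X^\I(x)$, which proves the first claim.

In the $M$-valued case, the finitely many segments $(0,g]$ with $g\in G_M$ are already closed under all these operations. Hence $W_X(x)=(0,X^\I(x)]$ with $X^\I(x)\in G_M$.
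\end{proof}

\end{document}
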